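# LinePrep: Fault-Tolerant Stabilizer State Preparation on a Line at Asymptotically Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A preparation circuit is strictly fault-tolerant if $w$ undetected faults never leave more than $w$ errors on its output. The SpiderCSS compiler builds such circuits for CSS states from separately protected CAT states, using all-to-all connectivity. We show that on a line this modular approach needs $\Omega(tn^2)$ gates to protect a typical $n$-qubit CSS state against $t$ faults, and we give a construction that removes the factor $t$. Every $n$-qubit stabilizer state can be prepared on a line of $O(n)$ qubits in depth $O(n)$, with strict fault tolerance for all fault weights under full circuit-level Pauli noise. The width, depth and gate count match the worst-case lower bounds for circuits with no fault tolerance at all. The result is asymptotic, and its constants are large.

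## I. Introduction

An encoded ancilla is useful only if a few faults during its preparation cannot damage many of its qubits. The usual safeguard is to add checks and discard the runs that fail them. For small Calderbank–Shor–Steane (CSS) codes, good checks can be found by computer search [1–4]. The recent search of Schmid and Wille [4] gives the best known circuits for many codes up to distance seven.

The scalable methods are modular. Flag at Origin [5] and SpiderCSS [6] write a CSS state as a bipartite array of CNOT gates and protect each control and each target separately. SpiderCSS does so with optimized CAT states [7] and fault-equivalent ZX rewrites [8], and proves that its CNOT count is minimal within this modular class. It assumes that any two qubits can interact, and it bounds $X$ and $Z$ errors separately.

Locality makes this approach expensive, because a fault-tolerant CAT state is an expanding graph and the spacetime diagram of a line is planar. In the absence of faults, a line can prepare any stabilizer state in linear depth [9], currently $n+\lceil n/2\rceil+3$ [10]. Fault-tolerant schemes for a line [11, 12] address stochastic noise, with time overheads that grow with the size of the circuit.

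We prove that strict fault tolerance on a line costs only a constant factor in the worst case.

**Theorem I.1.** *Every $n$-qubit stabilizer state has a preparation circuit on a line of $O(n)$ qubits, with nearest-neighbour gates and depth $O(n)$, such that for every $w$, each accepted run with $w$ faults has an output error of Pauli weight at most $w$. The outputs occupy the first $n$ positions in any prescribed order. For CSS states, a randomized polynomial-time algorithm produces such a circuit with probability $1-O(1/n)$.*

The table compares costs for the random CSS states of Section V, with $3\le t\le n/20$.

| Method | Connectivity | Faults tolerated | Two-qubit gates |
|---|---|---|---|
| Any circuit | line | none required | $\Omega(n^2)$ |
| Modular class of [6] | all-to-all | $t$, CSS noise | $\Omega(n^2)$ |
| Modular class of [6], routed | line | $t$, CSS noise | $\Omega(tn^2)$ |
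| Theorem I.1 | line | any number, full Pauli noise | $O(n^2)$ |

For $t=\Theta(n)$, the cost on a line falls from at least cubic to quadratic. We claim no improvement for the small codes benchmarked in [4, 6].

### A. The LinePrep Pipeline

We protect all wires of the CNOT array together. The obstacle is one of counting. An array of area $n^2$ has roughly $(n^2/w)^w$ fault patterns of weight $w$. A union bound over $O(n)$ random checks excludes only $2^{O(n)}$ patterns, and so it stops near $w=n/\log n$. The construction overcomes this in three steps.

1. Encode the array in a tower of error-detecting codes. The area grows by a constant factor, and only $O(n/w)^{2w}$ patterns remain relevant.
2. Add a random low-rank matrix to the array, and hide the data among test qubits. Every remaining pattern is then either detected or spread thinly over the data.
3. Run the array on a line, and remove the thinly spread errors with a code of constant size.

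Step 1 draws on concatenation with growing rate [13, 11], concatenated error detection [14, 15], flags [16], level reduction [17] and hierarchical clustering of faults [18]. In Step 2, the low-rank matrix is suggested by Bravyi's planar subsystem codes [19], and the hidden tests by the trap code [20]. The new ingredients are a count of fault effects that is independent of the array's matrix, obtained at constant area overhead, and its conversion into a guarantee against adversarial faults of every weight.

Section II fixes the model. Section III develops Steps 1 and 2. Section IV builds the circuit and proves Theorem I.1. Section V proves the lower bounds.

## II. Preliminaries

### A. Fault-Tolerant State Preparation on a Line

Circuits consist of single-qubit Clifford gates, CNOTs between neighbours, resets to $|0\rangle$ or $|+\rangle$, and single-qubit $Z$ or $X$ measurements. A run is *accepted* if its measurement record can occur without faults. A Pauli correction determined by the record is then applied to the outputs, or tracked in software. Classical processing is noiseless.

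**Definition II.1 (Strict Fault Tolerance).** A *fault* is a flipped measurement, or an arbitrary Pauli operator on the qubits of one gate, reset or idle step. A circuit for $|\psi\rangle$ is *strictly fault-tolerant* if every accepted run with $w$ faults outputs $E|\psi\rangle$ for a Pauli operator $E$ of weight at most $w$.

In our circuits the all-zero record is possible and needs no correction. It suffices to analyse the circuit post-selected on this record, calling a fault pattern *undetectable* if the result is nonzero. Indeed, any other record amounts to additional measurement flips. Undetectable patterns form a group, on which the output error modulo stabilizers is a homomorphism. The flips of an accepted record are therefore undone by its correction.

### B. CSS Circuits as Networks

We use the linear-algebraic description of phase-free ZX-diagrams [21]. All vectors and matrices are binary.

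**Definition II.2 (Networks).** A *network* of register size $K$ consists of wires directed rightwards or upwards, each carrying $K$ qubits. Its *sites* are of three kinds.

- A *start* begins a wire in $|0\rangle^{\otimes K}$ or $|+\rangle^{\otimes K}$.
- A *gate* joins a horizontal and a vertical wire and acts as $(x,y)\mapsto(x,y+Tx)$ for a $K\times K$ matrix $T$. Either wire may be the control.
- An *end* closes a wire with $\langle0|^{\otimes K}$ or $\langle+|^{\otimes K}$.

Sites divide the wires into *edges*. The last edge of a wire with no end is an *open leg*. Wires may cross without a gate.

A *solution* assigns a vector in $\mathbb F_2^K$ to each edge so that all gate equations hold and the value is zero at each $|0\rangle$ and $\langle0|$. The network prepares the uniform superposition of the open-leg values of its solutions.

An $X$-fault $F$ adds constants to these equations. A faulty gate outputs $(x+a,\,y+Tx+c)$, and a faulty $|0\rangle$ or $\langle0|$ prescribes a nonzero value. The *weight* of $F$ is the number of affected sites. A flip on an edge can be absorbed into the site where that edge begins.

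Let $\operatorname{Out}(\mathcal N,F)$ be the set of open-leg values of solutions to the altered equations. It is empty if $F$ is detectable. Otherwise it is a coset of $\operatorname{Out}(\mathcal N,0)$, and this coset is the output error.

The *dual* network is obtained by conjugating with Hadamard gates. This exchanges $0$ with $+$, and reverses and transposes every gate. The $Z$-faults of a network are the $X$-faults of its dual. A Pauli fault is undetectable exactly when its $X$ and $Z$ parts both are, and its output error is the product of theirs.

### C. The Iceberg Code

Let $b$ be even. We encode $b$ registers in a *bundle* of $b+2$ registers $x=(x_0,\dots,x_{b+1})$, using copies of the $[[b+2,b,2]]$ code. The *parity* of $x$ is $\sum_i x_i$, and $\mathcal C$ is the space of bundle values of parity zero. Define
$$Rx=(x_1+x_0,\dots,x_b+x_0),\qquad Gz=\Big(0,z_1,\dots,z_b,\sum_i z_i\Big).$$
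Then $RG=I$, the image of $G$ lies in $\mathcal C$, and $\mathcal C\cap\ker R$ consists of the vectors $(a,\dots,a)$.

## III. State Synthesis: The Theory

### A. Step 1: Protecting a CNOT Array

#### Step 1.1: Encoding a Network

An *$X$-loop* on a bundle has two transverse wires $\ell,\ell'$, both starting in $|+\rangle$ and ending in $\langle+|$. The wire $\ell$ is added to every wire of the bundle. On each side of the bundle, a short wire called a *rung* starts in $|0\rangle$, receives $\ell$ and $\ell'$, and ends in $\langle0|$. The loop thus adds an arbitrary vector $(a,\dots,a)$ to the bundle.

A *$Z$-loop* is the dual gadget, and it enforces parity zero. A *projector* is an $X$-loop followed by a $Z$-loop. Its input $x$ and output $x'$ obey exactly the relation
$$x,x'\in\mathcal C,\qquad Rx=Rx'. \tag{1}$$

**Definition III.1 (Encoded Network).** Let $\mathcal N$ have register size $bK$. The network $\operatorname{Enc}_b(\mathcal N)$, of register size $K$, replaces each wire by a bundle and has the following *cells*.

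- Each site becomes a *core*. A start or end becomes $b+2$ starts or ends of the same type. A gate with matrix $T$ becomes the $(b+2)^2$ gates given by the $K\times K$ blocks of $GTR$, including zero blocks.
- Each edge, open or not, receives four consecutive projectors.
- Each open leg then receives a *terminal*, which ends wire $0$ with $\langle0|$ and wire $b+1$ with $\langle+|$. The other $b$ wires remain open.

Every power of two $N\ge2$ can be written as $N=b_1\cdots b_L$ with $b_k\in\{2^k,2^{k+1}\}$. For an $N\times N$ matrix $M$, let $\mathcal N_L(M)$ have register size $N$ and three sites: a $|+\rangle$ start for the control, a $|0\rangle$ start for the target, and a gate with matrix $M$. Put
$$\mathcal N_{k-1}(M)=\operatorname{Enc}_{b_k}(\mathcal N_k(M)).$$
The network $\mathcal N_k$ has register size $K_k=b_1\cdots b_k$ and $2N/K_k$ open legs. Its underlying graph does not depend on $M$.

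The dual of $\mathcal N_0(M)$ is the same construction for $M^{\mathsf T}$, up to exchanging the two directions, the special wires $0$ and $b+1$, and the order of the loops. None of the proofs depends on these choices, so we treat only $X$-faults.

#### Step 1.2: Removing Isolated Faults

**Definition III.2 (Pieces and Shadows).** Mark a set $S$ of sites of $\operatorname{Enc}_b(\mathcal N)$. A projector is *clean* if it has no marked site. Deleting the clean projectors splits the remaining cells into connected *pieces*. A piece is *active* if it has a marked site, and *outer* if it has a terminal. It is *lonely* if it is not outer and has exactly one marked site.

The *shadow* $\tau(p)$ of an active piece $p$ is a set of sites of $\mathcal N$, defined as follows.

- If $p$ contains cores, $\tau(p)$ consists of the corresponding sites.
- If $p$ has no core and is not outer, it lies along one edge, and $\tau(p)$ is the site where that edge begins.
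- If $p$ has no core and is outer, $\tau(p)$ is empty.

**Lemma III.3 (Level Reduction).** *Let $F$ be undetectable and supported on $S$. Each active piece $p$ can be assigned a fault $F_p$ of $\mathcal N$ supported on $\tau(p)$, and an output shift $s_p$, such that*
$$\operatorname{Out}(\operatorname{Enc}_b(\mathcal N),F)=\operatorname{Out}\Big(\mathcal N,\sum_pF_p\Big)+\sum_ps_p .$$
*The pair $(F_p,s_p)$ depends only on the restriction of $F$ to $p$. It is zero if that restriction is zero or if $p$ is lonely. Moreover, $s_p=0$ unless $\tau(p)$ is empty.*

*Proof.* For each piece, take its solutions whose values at the adjacent clean projectors lie in $\mathcal C$, and apply $R$ to those values. Together with any open-leg values, these form the *decoded relation* of the piece. By (1), the whole network is obtained by joining the decoded relations along their legs.

Without faults, a core decodes to its original site, and projectors and terminals decode to the identity. A fault-free piece therefore decodes to the corresponding part of $\mathcal N$. Under $F$, its decoded relation is nonempty, so it is a coset of the fault-free one. The coset is described by flips on the legs of the piece. We absorb these flips into the sites of $\tau(p)$, or record them as $s_p$ if $\tau(p)$ is empty.

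It remains to show that a lonely piece has the fault-free coset. Such a piece contains at most one core and at most one projector. If its core is $|+\rangle$ or $\langle+|$, the fault-free relation is the whole space and we are done. We exclude that case from now on.

A projector with one faulty site maps $x$ to $x+(a,\dots,a)+\delta$, with $\delta$ supported on at most one wire. There are three cases to check.

- The fault is at a gate between $\ell$ and the bundle. The rungs and $\ell'$ force $\ell$ to have the same value on both sides, so only that gate's target can be flipped.
- The fault is elsewhere in the $X$-loop. Then $\ell$ is constant across the bundle.
- The fault is in the $Z$-loop. The bundle wires serve only as controls there, so at most one changes.

Fault-free loops and gate cores preserve parity. Each bundle in the piece has parity zero where it meets a clean projector or a fault-free $|0\rangle$ or $\langle0|$ core. Hence $\delta=0$.

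If the fault is in a start or end core, it changes one wire, and parity again forces it to vanish. If it is in a gate core, the parity of the control bundle first excludes a flip on the control wire. The parity of the target bundle then excludes a flip on the target wire. In every case, each solution decodes into the fault-free relation. ∎

Taking $S$ empty gives $\operatorname{Out}(\mathcal N_0(M),0)=\{(x,Mx):x\in\mathbb F_2^N\}$.

For a fault $F$ of $\mathcal N_0$, let $S_0$ be its support. Inductively, mark $S_{k-1}$ in $\mathcal N_{k-1}$, and let $S_k$ be the union of the shadows of the active pieces. Call $F$ *clustered* if no lonely piece occurs at any level. This property is independent of $M$.

**Lemma III.4 (Pruning).** *Every undetectable fault of $\mathcal N_0(M)$ has the same output set as a clustered fault of no greater weight.*

*Proof.* Choose $F$ of minimum weight with the given output set, and apply Lemma III.3 at each level. A nonempty shadow is a connected set of marked sites. Below the top level it therefore lies in a single piece, which we call the *parent* of the piece casting the shadow. The reduced fault on a piece is the sum of the contributions of its children.

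Suppose that $p$ is lonely. Erase $F$ on the pieces of $\mathcal N_0$ that equal or descend from $p$. This strictly lowers the weight.

Repeat the reduction with the same marked sets. The piece $p$ and its descendants are now fault-free, and all other pieces up to the level of $p$ are unchanged. The descendants have nonempty shadows, so they contributed no output shift. The piece $p$ contributes zero both before and after the erasure. The output set is thus unchanged, contradicting minimality. ∎

#### Step 1.3: Counting the Effects of Faults

**Lemma III.5 (Few Clustered Faults).** *There is an absolute constant $C$ such that, for $1\le w\le N$, at most $(CN/w)^{2w}$ clustered faults have weight at most $w$.*

*Proof.* We first show that every active piece $p$ has at least $2|\tau(p)|$ marked sites. A piece with $j\ge2$ cores contains all four projectors of at least $j-1$ edges, and so has at least $4(j-1)\ge2j$ marks. An outer piece with one core has at least four marks. Any other piece with a nonempty shadow has at least two, since it is not lonely. Consequently
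$$|S_k|\le w/2^k. \tag{2}$$

Let the *rim* of $\mathcal N_{k-1}$ be the set of sites in the projectors and terminals on the open legs of $\mathcal N_k$. It has $O(b_kN/K_k)=O(N/K_{k-1})$ sites, so all rims together have at most $C_1N$ sites for some $C_1\ge2$.

A marked site outside the rim lies in the core of some $s\in S_k$, or in a projector on an edge at $s$. For each $s$ there are at most $m_k=O(b_k^2)$ such sites.

We now specify $S_L,\dots,S_0$. A set of size at most $a$ has at most $(ea/s)^s$ subsets of size at most $s$, for any real $0<s\le a$.

- There are at most $8$ choices for $S_L$.
- By (2), at most $2w$ rim sites are marked. This gives at most $(eC_1N/2w)^{2w}$ choices.
- Given $S_k$, the rest of $S_{k-1}$ has at most $(em_k)^{w/2^{k-1}}$ choices.

Since $\ln m_k=O(k)$, the product of the last bounds over $k$ is $e^{O(w)}$. Finally, each site of $\mathcal N_0$ has at most four fault values. ∎

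Step 2 will choose $M$ at random, so we need a description of a fault that is fixed before $M$ is chosen. Write $M_u$ for row $u$ of $M$. A *label* is a pair $(\Phi,f)$, where $f\in\mathbb F_2^N$ and $\Phi$ assigns a vector in $\mathbb F_2^N$ to each target position $u$. The vector $\Phi(u)$ will be the control error seen by target $u$.

**Proposition III.6 (Labels).** *For $1\le w\le N$ there is a set $\mathcal L_w$ of at most $(CN/w)^{2w}$ labels, independent of $M$, with the following property. If $F$ has weight at most $w$ and $(x,y)\in\operatorname{Out}(\mathcal N_0(M),F)$, then some $(\Phi,f)\in\mathcal L_w$ satisfies*
$$y_u=f_u+M_u\cdot\big(x+\Phi(u)\big)\qquad\text{for all }u. \tag{3}$$

*Proof.* By Lemmas III.4 and III.5, it suffices to give each fault one label that works for every $M$ and every solution.

Call a wire *main* if it descends through bundles from a wire of $\mathcal N_L$. Call a gate *main* if it descends through cores from the gate of $\mathcal N_L$. Only main gates depend on $M$.

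The main control wires of $\mathcal N_0$ are indexed by strings $(i_L,\dots,i_1)$ with $0\le i_k\le b_k+1$, and so are the main target wires. The open ones have $1\le i_k\le b_k$ for all $k$. The main gates form the matrix $\widehat GM\widehat R$, where $\widehat G$ and $\widehat R$ are the Kronecker products over all levels of the maps $G$ and $R$ on one-bit registers.

Given a solution with outputs $(x,y)$, let $x^{(q)}$ list the control values entering the main gates on target wire $q$.

First consider $M=0$, with a fault that only flips targets at main gates. Let $J_q$ be the sum of these flips on wire $q$. No projector is faulty, so applying $R$ to every bundle gives a solution of $\mathcal N_1(0)$ with a fault of the same kind. Its flips are obtained by applying $R$ to the total flips in each core. The control values are constant within each core. Repeating this up to $\mathcal N_L$ gives
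$$y=\widehat RJ,\qquad \widehat Rx^{(q)}=x\quad\text{for every }q. \tag{4}$$

Now take any $M$, any $F$ and any solution. Set
$$J_q=(\widehat GM\widehat Rx^{(q)})_q,\qquad f=y+\widehat RJ,\qquad \Phi(u)=x+\widehat Rx^{(u)}.$$
The sum of two solutions with the same $F$, even for different matrices, is a solution of the kind just considered. By (4), the two solutions give the same $f$ and $\Phi$. The label thus depends only on $F$.

The entry $\widehat R_{uq}$ equals $1$ exactly when $q$ is obtained from $u$ by setting some indices to $0$. If any index of $q$ is $0$, row $q$ of $\widehat G$ vanishes, and so $J_q=0$. Row $u$ of $\widehat G$ is the $u$-th unit vector. Hence $(\widehat RJ)_u=J_u=M_u\cdot\widehat Rx^{(u)}$, which is (3). ∎

### B. Step 2: Adding Random Checks

Let $|\psi\rangle$ be a CSS state on $n$ qubits. We may take its stabilizer signs to be positive, since signs can be restored by the final Pauli correction.

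Set $d=34$, and encode each qubit in a *block* of the $[[d^2,1,d]]$ Shor code. Row reduction writes the encoded state as
$$|\overline\psi\rangle\propto\sum_z|z,Az\rangle .$$
This divides its $d^2n$ *code qubits* into controls and targets.

Choose a power of two $N$ with $\kappa n\le N<2\kappa n$, where $\kappa\ge4d^2$ is a large constant. Add $N/2$ Bell pairs, each consisting of one control and one target. Half of the pairs are *$Z$-tests* and half are *$X$-tests*. Add *auxiliary* qubits until there are $N$ controls and $N$ targets. At least $N/4$ of each kind are auxiliary.

Assign the controls to the $N$ control positions by a uniformly random permutation. Do the same independently for the targets. Let $A'$ be the $N\times N$ matrix that contains $A$ at the code positions, a $1$ for each Bell pair, and zeros elsewhere. With $r=N/256$, draw independent uniform $r\times N$ matrices $P,Q$, and set
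$$M=A'+Q^{\mathsf T}P.$$

The *checked network* is $\mathcal N_0(M)$ with the following open legs closed. Auxiliary targets and both qubits of each $Z$-test end in $\langle0|$. Auxiliary controls and both qubits of each $X$-test end in $\langle+|$. We count faults at these ends as flips on the open legs of $\mathcal N_0(M)$.

**Proposition III.7 (Thinly Spread Errors).** *For a sufficiently large constant $\kappa$, the following holds with probability $1-O(1/n)$. The checked network prepares $|\overline\psi\rangle$. For every $w\le2n$, each undetectable $X$-fault of weight at most $w$ is equivalent to an $X$ error on the code qubits that has weight at least $d$ in at most $w/4$ blocks. The same holds for $Z$-faults.*

*Proof.* Except with probability $2\cdot2^{r-N/4}$, the auxiliary columns of $P$ and those of $Q$ both have rank $r$. The auxiliary targets then enforce $Px=0$. The auxiliary controls can satisfy this equation for any values of the other controls. When $Px=0$ we have $Mx=A'x$, so the fault-free output is $|\overline\psi\rangle$.

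Duality exchanges $P$ with $Q$, controls with targets, and the two kinds of test. It therefore suffices to treat $X$-faults.

Fix $1\le w\le2n$, and put
$$\theta=w/N\le2/\kappa,\qquad h=w\ln(1/\theta),\qquad\eta=1024h/N .$$
For large $\kappa$, we have
$$|\mathcal L_w|\le e^{3h},\qquad \ln N\le h\le N/3000,\qquad ed\eta\le\theta^{1/2}. \tag{5}$$

Fix a label $(\Phi,f)\in\mathcal L_w$, and write $Q_u$ for column $u$ of $Q$. Say that $\sigma\in\mathbb F_2^r$ *passes* if
$$Q_u\cdot(\sigma+P\Phi(u))=f_u\qquad\text{for every auxiliary target }u.$$
Define $U(\sigma)=\{u:P\Phi(u)\ne\sigma\text{ or }f_u\ne0\}$.

Hoeffding's inequality for sampling without replacement [22] gives the following bound. A uniformly random subset of density at least $1/4$ contains fewer than $s/8$ elements of a fixed set of size $s$ with probability at most $e^{-s/32}$. Also, the equation at each auxiliary $u\in U(\sigma)$ holds with probability at most $1/2$, independently over $Q_u$. For any fixed $P$ and $\sigma$, therefore,
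$$\Pr[\sigma\text{ passes}]\le2e^{-|U(\sigma)|/32}. \tag{6}$$

We require five events, each of which fails with probability at most $2e^{-4h}$.

**(a)** *$P$ is injective on the values of $\Phi$.* The failure probability is at most $N^22^{-r}\le e^{-4h}$, by (5).

**(b)** *No $\sigma$ with $|U(\sigma)|\ge N/2$ passes.* By (5) and (6), the failure probability is at most $2^{r+1}e^{-N/64}\le2e^{-4h}$.

Suppose that (a) and (b) hold and some $\sigma$ passes. Then $\Phi$ takes a single value $\Phi^*$ at more than half of the positions, and $\sigma=P\Phi^*$. The remaining events are needed only for labels with such a majority value. For these labels, define
$$U=\{u:\Phi(u)\ne\Phi^*\text{ or }f_u\ne0\},\qquad V=\operatorname{supp}\Phi^* .$$
Here $U$ is a set of target positions and $V$ is a set of control positions. Both depend only on the label. Under (a), we have $U=U(P\Phi^*)$.

**(c)** *If $|U(P\Phi^*)|>128h$, then $P\Phi^*$ does not pass.* This follows from (6) after conditioning on $P$.

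**(d)** *If $|V|>1024h$, then $V$ contains more than $128h$ controls of $Z$-tests.* By Hoeffding's inequality, the failure probability is at most $e^{-32h}$.

**(e)** *If $|U|,|V|\le1024h$, then at most $w/4$ blocks have $d$ or more qubits placed in $U\cup V$.* Any $s$ specified code qubits all land there with probability at most $\eta^s$. Put $g=\lfloor w/4\rfloor+1$. Since $en/g\le1/\theta$, the failure probability is at most
$$\binom ng\left[\binom{d^2}{d}\eta^d\right]^g\le\theta^{-g}(ed\eta)^{dg}\le\theta^{16g}\le e^{-4h}.$$

The sets $\mathcal L_w$ are independent of all random choices. A union bound over labels and weights thus gives total failure probability at most $10\sum_{w=1}^{2n}(w/N)^w=O(1/N)$.

Assume that all these events hold. Take a solution of the checked network under a fault of weight at most $w$, and let $(x,y)$ be its values on the open legs of $\mathcal N_0(M)$. By (3), some label satisfies
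$$y_u=f_u+A'_u\cdot(x+\Phi(u))+Q_u\cdot(Px+P\Phi(u)).$$
At auxiliary targets, $y_u=0$ and $A'_u=0$, so $Px$ passes. Events (a)–(c) give $Px=P\Phi^*$ and $|U|\le128h$.

Put $x'=x+\Phi^*$. For $u\notin U$, the last display becomes $y_u=A'_u\cdot x'$. Thus $(x,y)$ differs from $(x',A'x')$ only on $V\cup U$.

Consider a $Z$-test with control $v$ and target $u$, so that $x_v=y_u=0$. If $v\in V$, then $A'_u\cdot x'=x'_v=1$, which forces $u\in U$. Hence $V$ contains at most $128h$ such controls, and (d) gives $|V|\le1024h$.

On the code qubits, $(x',A'x')$ is a word of the form $(z,Az)$. The output error therefore has a representative supported on $V\cup U$, and (e) completes the proof. ∎

## IV. State Synthesis: The Implementation

### A. Placing the Network on a Line

**Lemma IV.1 (Layout).** *The network $\mathcal N_0(M)$ runs on a line of $O(N)$ qubits in depth $O(N)$. Each circuit fault is equivalent to Pauli errors on at most two edges.*

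*Proof.* We draw each network on a square grid. Wires are segments of grid lines, wires on the same line are disjoint, sites are grid points, and open legs reach the boundary. The network $\mathcal N_L$ needs a grid of constant size.

To draw $\operatorname{Enc}_b(\mathcal N)$, replace each grid line by $b+2$ central lines and $c$ margin lines. Every grid point becomes a square. The bundles use the central lines, and each core occupies the centre of its square.

A projector needs a constant number of transverse lines, and a constant number of lines beside its bundle for rungs, starts and ends. We place the projectors and any terminal of each edge in the right or top margin of the square where the edge begins. An absolute constant $c$ gives enough room. The final grid has side
$$W=O\Big(\prod_k(b_k+2+c)\Big)=O\Big(Ne^{(c+2)\sum_k1/b_k}\Big)=O(N).$$

Assign a qubit $h_j$ to horizontal line $j$ and a qubit $v_i$ to vertical line $i$. Arrange them as $h_W,\dots,h_1,v_1,\dots,v_W$. At step $i+j-1$, perform the operation at grid point $(i,j)$, if there is one, and then swap $h_j$ with $v_i$. The two registers pass through each other, and this pair is adjacent at exactly that step.

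There are $2W-1$ steps of constant depth, and every wire meets its sites in order. A fault within a step, including one inside a SWAP, affects only the two qubits involved. ∎

### B. The Circuit for a CSS State

The circuit has three stages.

1. Run $\mathcal N_0(M)$ as in Lemma IV.1.
2. Measure the auxiliary and test qubits. Use odd–even transposition sorting to bring the code qubits into consecutive blocks, in the prescribed order.
3. Unencode each block within its own $d^2$ positions, and measure its syndrome qubits. Move the $n$ outputs to the first $n$ positions, swapping them only with measured qubits. Apply the Pauli correction.

The width and depth are $O(N)=O(n)$, and the circuit can be written down in polynomial time. The acceptance test and the correction are computed by Gaussian elimination.

*Proof of Theorem I.1 for CSS states.* Fix random choices for which Proposition III.7 holds. Consider an accepted run with $w_1$ faults in stages 1 and 2, and $w_2$ faults in stage 3. We may assume $w_1\le n$, since no output error has weight above $n$.

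A fault in stage 2 is equivalent to errors on at most two open legs of $\mathcal N_0(M)$. The $X$ and $Z$ parts of the first $w_1$ faults therefore each have network weight at most $2w_1$.

By Proposition III.7, the state entering stage 3 is $|\overline\psi\rangle$ with a Pauli error. The $X$ part of this error has weight at least $d$ in at most $w_1/2$ blocks, and likewise for the $Z$ part. Call these at most $w_1$ blocks *heavy*.

Each fault in stage 3 touches at most one block or its output qubit. Consider a block that is neither heavy nor touched. Its $X$ and $Z$ errors have weight below $d$, and acceptance forces their syndromes to vanish. They are therefore stabilizers of the block, and its output qubit carries no error. Each block yields one output qubit, so the output error has weight at most $w_1+w_2$. ∎

### C. The Circuit for a General Stabilizer State

We reduce to the CSS case using the transversal phase gate of a doubly-even code. Two known facts are needed.

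- Every stabilizer state is a graph state up to single-qubit Clifford gates [23].
- Doubly-even self-dual binary codes of linear distance exist at all sufficiently large lengths divisible by eight [24].

*Proof of Theorem I.1 in general.* Let $\Gamma$ be the adjacency matrix of the graph. Take a doubly-even self-dual code $D_0$ of length $O(n)$ and distance greater than $2n$. Separate its first $n$ coordinates, and put $D=\{c:(0,c)\in D_0\}$. Then $D^\perp$ is $D_0$ punctured on those coordinates, and it has distance greater than $n$.

The dual distance of $D_0$ exceeds $n$, so $D_0$ contains a word $(e_i,g_i)$ for each unit vector $e_i$. These satisfy $g_i\in D^\perp$ and $g_i\cdot g_j=\delta_{ij}$.

Define a unit lower-triangular matrix $B$ by $B_{ij}=\Gamma_{ij}+\sum_{k<j}B_{ik}B_{jk}$ for $i>j$, as in [9]. The vectors $\lambda_i=\sum_jB_{ij}g_j$ obey $\lambda_i\cdot\lambda_j=\Gamma_{ij}$ for $i\ne j$. Write $\lambda(x)=\sum_ix_i\lambda_i$, and use Section IV B to prepare the $O(n)$-qubit CSS state
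$$\sum_{x\in\mathbb F_2^n}\sum_{c\in D}|x\rangle\,|\lambda(x)+c\rangle .$$

Apply $\operatorname{diag}(1,\mathrm i)$ to every qubit of the second register, and measure these qubits in the $X$ basis. The Hamming weights satisfy
$$|\lambda(x)+c|\equiv\sum_ix_i|\lambda_i|+2\sum_{i<j}\Gamma_{ij}x_ix_j\pmod 4 .$$
The all-zero outcome thus leaves the graph state on the first register, up to single-qubit phase gates. A layer of single-qubit Clifford gates finishes the preparation.

All added operations act on single qubits. So $w\le n$ faults in total are equivalent to an error of weight at most $w$ on the CSS state. Let its part on the second register be $X^aZ^{a'}$.

Every post-selected amplitude contains the factor $\sum_{c\in D}(-1)^{(a+a')\cdot c}$, so acceptance requires $a+a'\in D^\perp$. This vector has weight at most $n$, which forces $a=a'$. The error on the second register is then a product of $Y$ operators. It acts as a scalar, because those qubits are measured in the $Y$ basis. Only the error on the first register remains, and it has weight at most $w$. The case $w>n$ is trivial. ∎

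## V. Resource Comparison

Let $n$ be even, let $A$ be a uniformly random $\frac n2\times\frac n2$ matrix, and let $|\psi_A\rangle\propto\sum_z|z,Az\rangle$. A standard entanglement argument shows that Theorem I.1 is optimal up to constant factors.

**Proposition V.1 (All Circuits).** *With probability $1-o(1)$, every circuit preparing $|\psi_A\rangle$ on a line has $\Omega(n^2)$ CNOTs and depth $\Omega(n)$. This holds for any output order and any number of ancillas.*

*Proof.* Split the outputs into two sides, each containing at least $n/3$ qubits. One side then has at least $n/6$ controls while the other has at least $n/6$ targets. If the corresponding submatrix of $A$ has rank $\rho$, the Schmidt rank across the split is at least $2^\rho$ [25].

A random $m\times m$ matrix has rank at most $m/2$ with probability at most $2^{m-m^2/4}$. A union bound over the $2^n$ splits gives $\rho\ge n/12$ for all of them, with probability $1-o(1)$.

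At least $\lfloor n/3\rfloor$ links of the line induce such a split. A CNOT on a link at most doubles the Schmidt rank across it, and no other operation increases that rank. Each of these links therefore carries at least $n/12$ CNOTs, at distinct times. ∎

Next we consider the modular class for which SpiderCSS is CNOT-minimal [6]. This class does not include its optional splitting along safe hook errors. Each of the $n$ spiders in the bipartite normal form is replaced by its own trivalent graph, which prepares a CAT state tolerating $t$ faults.

With probability $1-o(1)$, every nontrivial stabilizer of $|\psi_A\rangle$ has weight at least $n/10$. Indeed, there are at most $2^{0.47n}$ lighter binary words, and each supports a stabilizer of a given type with probability at most $2^{-n/2}$. The number of legs of each spider is the weight of a stabilizer. So every choice of normal form has $\Omega(n^2)$ edges, and each edge costs a CNOT.

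**Proposition V.2 (Modular Circuits).** *With probability $1-o(1)$, for all $3\le t\le n/20$, every such modular circuit for $|\psi_A\rangle$ has $\Omega(tn^2)$ two-qubit gates when routed on a line with SWAPs.*

*Proof.* Let $H$ be the graph replacing a spider with $\Delta\ge n/10\ge2t$ legs. Flipping all edges that leave a vertex set is undetectable, and is equivalent to flipping the legs in that set. By fault tolerance, a set holding $s\le t$ legs therefore has at least $s$ outgoing edges.

Suppose that $H$ passes through $g$ two-qubit gates. The circuit diagram draws $H$ in the plane, with crossings only at SWAPs. Turning the crossings into vertices gives a planar graph with $O(g)$ vertices and degree at most four. The bound on outgoing edges still holds in this graph.

By the weighted planar separator theorem [26], deleting $O(\sqrt\nu)$ vertices from a planar graph on $\nu$ vertices leaves components that each hold at most two thirds of its legs. Treat the deleted vertices as singleton parts, and recurse until every part holds at most $t$ legs.

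For each $i\ge0$, the parts whose number of legs lies in $\big(t(3/2)^i,\,t(3/2)^{i+1}\big]$ are disjoint. There are at most $(2/3)^i\Delta/t$ of them. By Cauchy–Schwarz, the total number of edges cut is
$$O\Big(\sum_{i\ge0}\sqrt{g\,(2/3)^i\Delta/t}\Big)=O\big(\sqrt{g\Delta/t}\big).$$

Every final part has at least as many outgoing edges as legs, so at least $\Delta/2$ edges are cut. Hence $g=\Omega(t\Delta)$. Each gate serves at most two of the $n$ graphs, and summing over them proves the claim. ∎

## VI. Conclusion

On a line, strict fault tolerance against any number of faults has the same worst-case width, depth and gate count as unprotected stabilizer state preparation, up to constant factors. Separately protected CAT states cannot achieve this, since they lose a factor proportional to the number of faults tolerated. Sharing checks across the whole array removes that factor. The guarantee also extends from CSS states under CSS noise to all stabilizer states under full circuit-level Pauli noise.

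The construction has three limitations. Its constants are far too large for present codes. Its compiler succeeds with high probability but does not certify the circuit it returns. It also relies on post-selection, as SpiderCSS does, so it gives no scalable acceptance rate at a fixed physical error rate. Whether the same costs can be reached with correction in place of detection is left open here.
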